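# Queue Number 1 Is Hard for Outerplanar Graphs of Pathwidth 3 and for Biconnected Outerplanar Graphs of Degree 5

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bekos et al. recently proved that recognizing graphs of queue number 1 is NP-hard for outerplanar graphs of pathwidth at most 5. Their instances have cut vertices of unbounded degree. We prove that the problem is NP-complete (i) for outerplanar graphs of pathwidth at most 3, and (ii) for *biconnected* outerplanar graphs of maximum degree at most 5 and pathwidth at most 4. The second result solves their first open problem and rules out the maximum degree as a useful parameter. It also yields that leveled planarity is NP-complete for graphs of treewidth 2.

## 1 Introduction

A *1-queue layout* of a graph is a vertex order in which no two edges are nested. Heath and Rosenberg [8] showed that recognizing the graphs with such a layout, that is, the graphs of *queue number* 1, is NP-complete. Outerplanar graphs are a natural test case for this problem. Two queues always suffice for them [7], and one queue suffices if they are bipartite [3].

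Nevertheless, Bekos et al. [4] proved that the problem is NP-hard for outerplanar graphs of pathwidth at most 5. To our knowledge, this is the strongest hardness result of its kind so far. They also gave a linear-time algorithm for maximal outerplanar graphs and asked about the intermediate class of biconnected outerplanar graphs [4, Open Problem 1]. In addition, they asked which parameters admit FPT or XP algorithms, and suggested the maximum degree [4, Open Problem 3]. Since then, Depian et al. [5] have shown that computing the queue number is fixed-parameter tractable with respect to treedepth.

**Our Contribution.** We first lower the pathwidth from 5 to 3; see Section 4.

**Theorem 1.** *Deciding whether a graph has queue number 1 is NP-complete for outerplanar graphs of pathwidth at most 3.*

Graphs of pathwidth 1 are forests and have 1-queue layouts. Hence only pathwidth 2 remains, and we do not settle that case.

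The proof of Theorem 1 keeps the central idea of [4], which is to encode numbers by nested odd cycles through one vertex. That idea needs a cut vertex of large degree. Our main result uses a different mechanism, in which paths of limited length must leave a rigid spiral; see Section 5.

**Theorem 2.** *Deciding whether a graph has queue number 1 is NP-complete for biconnected outerplanar graphs of maximum degree at most 5 and pathwidth at most 4.*

Thus, unless P = NP, there is no XP algorithm for the queue number even with respect to maximum degree, pathwidth and queue number combined.

Bannister et al. [3] showed that the approach via Courcelle's theorem fails for leveled planarity, track number and layered pathwidth. Our construction shows that these problems are in fact hard at treewidth 2.

**Corollary 3.** *Deciding whether a graph is leveled-planar, whether it has a 3-track layout, and whether it has layered pathwidth 1 are all NP-complete for bipartite graphs of treewidth 2, maximum degree at most 5 and bounded pathwidth.*

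All these problems are clearly in NP, so we only prove hardness.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$. The *length* of a path or cycle is its number of edges.

**Outerpaths.** An *outerpath* is a biconnected outerplanar graph whose weak dual is a path. Choose an outer edge in its first face and another in its last face. Deleting them from the outer cycle leaves two paths. We can *sweep* from the first edge to the last by keeping one vertex on each path and advancing one of the two at a time, so that every chord occurs as a pair. This gives a path decomposition of width 2 whose first bag contains the first edge.

**Leveled-Planar Drawings.** A *leveled-planar drawing* places the vertices on horizontal lines at integer heights, called *levels*. The edges are non-crossing $y$-monotone curves between consecutive levels. Only the left-to-right orders on the levels matter. A path is *monotone* if its levels strictly increase or strictly decrease. Any edge can be replaced by a *zigzag*, that is, a path of any odd length between the same two levels.

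An *arch* is an additional edge from the leftmost to the rightmost vertex of a level. Given a leveled-planar drawing with arches, listing the vertices level by level, each level from left to right, gives a 1-queue layout [8].

**Queue Layouts.** Let $\prec$ be a 1-queue layout. Thus there are no edges $xy$, $x'y'$ with $x\prec x'\prec y'\prec y$. A path is *increasing* if its vertices appear in the order $\prec$. An edge $xy$ *covers* a vertex $z$ if $x\prec z\prec y$. An edge covers at most one vertex of an increasing path, since otherwise it would nest an edge of that path. This has the following consequence.

**Observation 4.** *Let $Y$ be a path of length $q$ from $y$ to $y'$. An increasing path has at most $q$ vertices that lie between $y$ and $y'$ and are not on $Y$. Hence it has at most $2q+1$ vertices in the closed interval between $y$ and $y'$.*

Following Auer et al. [1], we draw the layout on the cylinder $\mathbb R\times\mathbb R/\mathbb Z$. Regard the vertices as real numbers ordered by $\prec$. Put $x$ at $(x,0)$, and draw an edge with ends $x\prec y$ as the curve $s\mapsto((1-s)x+sy,\,s)$, $s\in[0,1]$. Two edges would cross only if they were nested, so the drawing is plane.

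The winding number of a cycle is its number of forward edges minus its number of backward edges. For a simple closed curve it is $0$ or $\pm1$. So even cycles have winding number 0, and every odd cycle $C$ splits the cylinder into an open left part $C^-$ and an open right part $C^+$. Vertices before $\min C$ lie in $C^-$, and vertices after $\max C$ lie in $C^+$. Part (a) of the next lemma is known [2].

**Lemma 5.** *Let $\prec$ be a 1-queue layout.*

*(a) Every bipartite subgraph has a leveled-planar drawing in which all monotone paths, read upward, are increasing.*

*(b) Every family of odd cycles that pairwise share at most one vertex has a linear order $<$ such that $C<D$ implies $C\setminus D\subseteq D^-$ and $D\setminus C\subseteq C^+$.*

*Proof.* (a) All cycles have winding number 0. Hence we can assign levels so that, for every edge with ends $x\prec y$, the vertex $y$ is one level above $x$. Order each level by $\prec$. Two crossing edges would be nested.

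(b) The point set $D\setminus C$ is connected, so it lies in $C^+$ or in $C^-$. In the first case $C^-$ misses $D$, which gives $C^-\subseteq D^-$ and $C\setminus D\subseteq D^-$. In the second case we symmetrically get $C\setminus D\subseteq D^+$, which is the first case with the roles exchanged. So we can order the cycles by inclusion of their left parts. ∎

## 3 Rods, Forks, and Bushes

In this section, all drawings are leveled-planar drawings of outerplanar graphs. A 4-cycle cannot be drawn on two levels. It is therefore drawn as a *diamond*, with two *poles* (top and bottom) and with a left and a right *side vertex* on the level in between. Each of its edges joins a pole to a side vertex. A vertex is *saturated* if it is a side vertex of two diamonds.

**Lemma 6.**

*(a) If $v$ is the left side vertex of a diamond, then the poles are the rightmost upper and the rightmost lower neighbor of $v$. The mirrored statement holds for right side vertices.*

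*(b) A vertex is the left side vertex of at most one diamond, and the right side vertex of at most one.*

*(c) If $v$ is saturated by $D$ and $D'$, and $u$ is a neighbor of $v$ outside $D\cup D'$, then $v$ is the only neighbor of $u$ on the level of $v$.*

*Proof.* An edge from $v$ to a vertex to the right of a pole would cross the edge between that pole and the right side vertex. This proves (a). Two diamonds with the same left side vertex thus have the same poles and contain a $K_{2,3}$, which proves (b). In (c), the vertex $u$ lies strictly between a pole of $D$ and a pole of $D'$. An edge from $u$ to another vertex on the level of $v$ would cross one of the edges from $v$ to these poles. ∎

A *rod* of length $\ell$ is the outerpath formed by the 4-cycles
$$Q_i=v_{i-1}x_{i-1}y_iv_i\quad\text{and}\quad Q_i'=v_{i-1}v_ix_iz_i\qquad(i\in[\ell]).$$
Its *spine* is the path $v_0\dots v_\ell$. The rod is *stretched* if $v_0$ is a pole of both $Q_1$ and $Q_1'$. Rods play the role of the towers of [4], but have pathwidth 2.

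An *arm* is a rod together with one more 4-cycle $rr'x_0v_0$, its *stem*. We call $r$ the *root* and $rr'$ the *base* of the arm.

**Lemma 7.**

*(a) The spine of a stretched rod is monotone, and each $v_i$ with $i\ge1$ is saturated by $Q_i$ and $Q_i'$.*

*(b) If the root of an arm is saturated by two diamonds that avoid $v_0$, then it is a pole of the stem and the rod is stretched.*

*Proof.* (a) Suppose that $v_{i-1}$ is the bottom of $Q_i$ and $Q_i'$. Then $v_i$ is a side vertex of both, and $x_i$ is above $v_i$. By Lemma 6(b), $v_i$ is a pole of $Q_{i+1}$ and $Q'_{i+1}$. It is the bottom of $Q_{i+1}$, which contains $x_i$. So $v_{i+1}$ is above $v_i$, and $v_i$ is also the bottom of $Q'_{i+1}$. The claim follows by induction, and the downward case is symmetric.

(b) The root $r$ is a pole of the stem by Lemma 6(b). By Lemma 6(c), $r$ is the only neighbor of $v_0$ on the level of $r$. Since $Q_1$ and $Q_1'$ avoid $r$, the vertex $v_0$ is a side vertex of neither. ∎

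A *fork* consists of two arms, the second written with bars, and the two edges $r\bar r$ and $v_0\bar v_0$. Its *base* is $r\bar r$.

**Lemma 8.** *If neither rod of a fork is stretched, then one end of its base is saturated by diamonds of the fork, and the other end is a side vertex of a diamond of the fork.*

*Proof.* By symmetry, let $v_0$ and $\bar r$ be the side vertices of the diamond $r\bar r\bar v_0v_0$. The vertex $v_0$ is also a side vertex of some $Q\in\{Q_1,Q_1'\}$. So it is a pole of its stem, and $r$ is a side vertex of that stem.

Suppose that $\bar v_0$ is a side vertex of its stem. Then it is saturated within its own arm. By Lemma 6(c), $v_0$ has no other neighbor on the level of $\bar v_0$. But one pole of $Q$ is such a neighbor. Hence $\bar r$ is a side vertex of its stem, and so it is saturated. ∎

A *bush* of length $\ell$ on a path $u_0u_1u_2u_3$ consists of a fork with base $u_1u_2$, an arm with $(r,r')=(u_1,u_0)$, and an arm with $(r,r')=(u_2,u_3)$. All four rods have length $\ell$.

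**Lemma 9.** *In every drawing, some rod of a bush is stretched. Its spine is a monotone path of length $\ell$ that starts at a neighbor of $u_1$ or $u_2$.*

*Proof.* If neither rod of the fork is stretched, then the fork saturates $u_1$ or $u_2$. Lemma 7(b) applies to the arm outside the fork that is rooted there. ∎

We also need ways to draw these gadgets. The breadth-first drawing in (a) is known [3, 6]. We include a proof because we need the position of $q$.

**Lemma 10.**

*(a) Let $pq$ be an outer edge of a biconnected outerplanar graph whose inner faces are 4-cycles. There is a drawing in which the level of each vertex is its distance from $p$, and $q$ is leftmost on level 1.*

*(b) Let distinct edges of a monotone path be bases of arms or forks with rods of length $\ell$. For each of them independently, we may choose to draw it upward from the lower end of its base or downward from the upper end. It then extends at most $\ell+3$ levels from that end.*

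*(c) An arm has a drawing on the levels $-1,0,1,2$ in which $r$ is rightmost on level 0 and $v_0$ is rightmost on level 1.*

*Proof.* (a) Start with $pq$ and add the faces one by one. We maintain that every edge to which a face may still be attached extends upward to an infinite $y$-monotone curve with a *free side*. This means that the curve crosses nothing, and that nothing touches it from this side except at its lowest point. For $pq$, the free side is the right one.

To attach a face $p'q'yq''$ to an edge $p'q'$ with $p'$ lower, draw $q'y$ along the curve and draw $p'q''y$ next to it on the free side. Extend the three new edges by parallel copies of the curve. Their free sides face away from the new diamond. No vertex is ever placed to the left of $q$ on level 1.

(b) Use (a) for each gadget. Put the upward gadgets to the right of the path, those with higher bases closer to it. Such a gadget meets the path only on its two lowest levels and has no further vertex on the lowest one, so no edges cross. Put the downward gadgets symmetrically on the left.

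(c) Consecutive edges in the list $rv_0,\ v_0x_0,\ v_0v_1,\ v_1x_1,\ v_1v_2,\dots$ share a vertex and lie on a common face. Draw these edges from right to left between levels 0 and 1. Put the fourth vertex of each face on level $-1$ or $2$. ∎

## 4 Complexity for Outerplanar Graphs of Pathwidth 3

We reduce from the following strongly NP-hard problem [9].

> **Problem:** 3-Partition
> **Input:** A multiset $A$ of $3m$ integers, each strictly between $B/4$ and $B/2$, with sum $mB$.
> **Question:** Can $A$ be split into $m$ parts of sum $B$ each?

The next lemma bounds the number of odd cycles that fit into a part of a layout.

**Lemma 11.** *Consider a 1-queue layout of a connected graph. Let $C_1<\dots<C_k$ be odd cycles through a vertex $v$ that are otherwise disjoint, where $k\ge1$.*

*(a) If $v\prec\max C_1$, then every vertex $x\succeq\max C_k$ has distance at least $k-1$ from $v$.*

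*(b) Let $v=v_0,\dots,v_\ell$ be an increasing path with $\ell\geq1$ and $v_1,\dots,v_\ell\in C_j^-$ for all $j$. If every $C_j$ has length at most $2D+1$, then $k\le D+1-\ell$.*

*Proof.* For a vertex $x$ other than the last one, let $g(x)$ be the last vertex that has a neighbor $y\preceq x$. Let $g$ fix the last vertex. The map $g$ is monotone. By connectivity, $x\prec g(x)$ unless $x$ is last.

Adding all edges $xg(x)$ with $x\ne g(x)$ creates no nesting. No old edge nests $xg(x)$, by the choice of $g(x)$. An old edge nested by $xg(x)$ would be nested by $yg(x)$. Two new edges do not nest because $g$ is monotone.

The *orbit* $x,g(x),g^2(x),\dots$ is now an increasing path to the last vertex. By planarity on the cylinder, it contains a vertex of every odd cycle $C$ with $x\in C^-$.

(a) If $j<k$ and $v\prec\max C_j$, then $\max C_j\in C_{j+1}^-$. Hence $\max C_{j+1}\succeq g(\max C_j)\succ\max C_j$. For $k\ge2$, induction gives $\max C_k\succ\max C_{k-1}\succeq g^{k-2}(v)$. On the other hand, every vertex $x$ within distance $d$ of $v$ satisfies $x\preceq g^d(v)$.

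(b) Continue the given path by the orbit of $v_\ell$, and call its vertices $v_0,v_1,\dots$. For each $j$, let $b_j$ be the least positive index with $v_{b_j}\in C_j$. These indices exist, are distinct, and exceed $\ell$. The cycle $C_j$ contains a path of length at most $D$ from $v$ to $v_{b_j}$. By Observation 4, $b_j-1\le D$. ∎

*Proof of Theorem 1.* Put $c=3m+3$, $K=c+4$ and $D=mKB+c$. The graph $G$ has a vertex $v$ and the following parts, which are disjoint apart from $v$.

- There is a triangle $T$ that avoids $v$ and is joined to $v$ by one edge.
- For each $a\in A$, there is a *number gadget* as in [4]. It has $Ka$ *number cycles* of length $2D+1$ through $v$. Consecutive cycles are linked by a path of length 2 between neighbors of $v$, and each neighbor is used at most once.
- For each $i\in[m-1]$, there are three *separators of type $i$*. Each consists of a cycle of length $2(iKB+c)+1$ through $v$ and a rod of length $iKB$. The rod has $v_0=v$ and shares the edge $v_0x_0$ with the cycle.

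**Pathwidth.** Every block of $G$ is an edge or an outerpath, so $G$ is outerplanar. Every component of $G-v$ is a subgraph of an outerpath, so $G$ has pathwidth at most 3.

**Partition ⇒ layout.** List the number cycles of the first part, gadget by gadget. Continue with the three separator cycles of type 1, then the number cycles of the second part, and so on.

Put $v$ on level 0. Draw the $j$-th cycle as two monotone paths from $v$ to level $j+3$, joined by an arch, with all later cycles between these two paths. Every cycle is long enough for this. Its surplus length is even and goes into a zigzag between levels 2 and 3.

Draw the linking paths alternately on the left and on the right, with their middle vertices on level 2. Draw each rod by Lemma 10(a), directly to the right of the left path of its cycle. A rod of type $i$ ends on level $iKB+1$, which is below the arch of its cycle. Finally, draw $T$ on levels $-1$ and $-2$, with an arch on level $-2$. This drawing yields a 1-queue layout.

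**Layout ⇒ partition.** The graph $G-T$ is connected. After reversing the layout if necessary, it lies in $T^+$. So the first vertex belongs to $T$ and has distance at most 2 from $v$. By Observation 4, an increasing path that ends in $v$ has at most five vertices.

Apply Lemma 5(a) to the union of all rods. By Lemma 6(b), at most two rods are not stretched. So for each $i$, some separator of type $i$ has a stretched rod. Its spine has more than five vertices and is therefore increasing from $v$. Let $E_i$ be the cycle of this separator, and let $N_i$ be the number of number cycles $C<E_i$.

The separator minus $v$ is connected, so it lies in $C^-$ for every number cycle $C>E_i$. Lemma 11(b) gives $mKB-N_i\le D+1-iKB$, that is,
$$N_i\ge iKB-c-1.$$

Now consider $E_i$ and the $N_i$ number cycles before it. Those with maximum $v$ form an initial segment. By the mirror image of Lemma 11(a), applied to the first vertex, there are at most three of them. All vertices of $E_i$ are within distance $iKB+c$ of $v$. So Lemma 11(a), applied to the remaining cycles, gives
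$$N_i\le iKB+c+3.$$

A number gadget minus $v$ is connected and lies on one side of $E_i$. Thus $K$ divides $N_i$, and so $N_i=iKB$. The numbers whose gadgets precede $E_i$ therefore sum to $iB$. These sets of gadgets are nested by Lemma 5(b), so they define the required partition. ∎

## 5 Complexity for Biconnected Outerplanar Graphs

We now reduce from the following NP-hard problem [9].

> **Problem:** Vertex Cover
> **Input:** A graph $F$ with vertex set $[n]$ and edges $e_1,\dots,e_m$, and an integer $0\le\kappa\le n$.
> **Question:** Is there a set of at most $\kappa$ vertices that meets every edge?

We first build a bipartite graph $H$. In every drawing of small height, a part of $H$ forms a spiral, and paths $P_0,\dots,P_m$ run outward from its center. Each vertex of $F$ corresponds to a bend of the spiral. For $i\ge1$, a bush on $P_i$ protrudes into the bend of an endpoint of $e_i$. The path $P_0$ has to go around all protrusions, and its length allows only $\kappa$ detours. In Section 5.4, two odd cycles enforce the small height.

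### 5.1 The Construction

Put
$$M=4n+2,\quad \varepsilon=2m+20,\quad w=10M\varepsilon,\quad \sigma=4(2n+1)w,\quad L=4\sigma,$$
and let $\ell_k=L+(4k+1)w$ for $k\ge0$. Define $\tau_1,\dots,\tau_{M+2}$ by
$$\tau_{4k-1}=\ell_k-2\varepsilon+1,\qquad \tau_{4k}=\ell_k-w,\qquad \tau_{4k+1}=\ell_k-\varepsilon+1,\qquad \tau_{4k+2}=\ell_k+w.$$
These numbers lie in $[L,2L]$. Also put $\tau_0=0$, $\tau_{M+3}=5L+1$ and $\tau_{M+4}=5L$. Then $\tau_j\equiv j\pmod 2$ and $\tau_{j+2}\ge\tau_j+\varepsilon$ throughout. Finally, let $\pi_j=2(\tau_1+\dots+\tau_{j-1})$.

**The Spiral.** A *leg* is an arm whose rod has odd length $\ell$, extended by two 4-cycles $v_\ell x_\ell ba$ and $abtt'$. Its *axis* is the path $rv_0\dots v_\ell at't$, of length $\ell+4$.

Take legs $\Lambda_0,\dots,\Lambda_{M+3}$, where the axis $S_j$ of $\Lambda_j$ has length $\tau_j+\tau_{j+1}$. For each $j\in[M+3]$, identify $(t,t')$ of $\Lambda_j$ with $(r,r')$ of $\Lambda_{j-1}$. Also attach a *corner fork*, with rods of length $50L$, whose base is the edge $bt$ of $\Lambda_j$.

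Let $t_j$ be the vertex $t$ of $\Lambda_j$, and let $t_{M+4}$ be the root of $\Lambda_{M+3}$. So $S_j$ joins $t_j$ and $t_{j+1}$. We call the base of $\Lambda_{M+3}$ the *handle*.

**The Paths.** Let $c_0$ be the vertex $b$ of $\Lambda_0$, and let $f_0=t_0$. Add a path $c_0c_1\dots c_{m+1}$. For $i\in[m+1]$, add a vertex $f_i$ and the edge $c_if_i$. For $0\le i\le m$, join $f_i$ to $f_{i+1}$ by a new path $W_i$ of length $2\pi_{M+1}+10L+1$. The legs together with these additions form a bipartite outerpath, the *core*.

The path $P_0$ starts in $t_0$ and follows $W_0$. For $i\geq1$, the path $P_i$ starts with $t_0c_0\dots c_if_i$ and then follows $W_i$. The *position* of a vertex on $P_i$ is its distance from $t_0$ along $P_i$. We end $P_i$ at position $\beta_i+3$, where
$$\beta_0=\pi_M+\tau_M+(2\kappa+1)w,\qquad \beta_i=\pi_M+\tau_M+2\sigma\quad(i\ge1).$$
For $i\ge1$, the paths $P_0$ and $P_i$ share only $t_0$.

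**The Bushes.** A bush *at position $p$* is attached to the vertices at positions $p,\dots,p+3$. To *fill* an interval $[\alpha,\alpha']$, we attach a bush at every multiple of 3 in $[\alpha-2,\alpha']$. Then every position in $[\alpha,\alpha']$ belongs to a bush.

Every $P_i$ gets a *terminal bush* of length $4L$ at position $\beta_i$. If $e_i=\{k,k'\}$ with $k<k'$, then on $P_i$ we also

- fill $[\pi_{4k},\ \pi_{4k}+\sigma]$ with bushes of length $\ell_k$, and
- fill $[\pi_{4k'}+\sigma,\ \pi_{4k'}+2\sigma+3]$ with bushes of length $\ell_{k'}$.

This completes $H$, which has polynomial size. It arises from the core by attaching arms and forks to distinct outer edges. Hence it is bipartite, biconnected and outerplanar.

### 5.2 From a Drawing to a Vertex Cover

**Lemma 12.** *Suppose that the root of a leg is a pole of the stem and that the rod is stretched. Then the axis is monotone. Moreover, $t'$ is left of $b$ if and only if $r'$ is left of $v_0$.*

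*Proof.* By symmetry, let $r$ be the bottom of the stem and let $r'$ be left of $v_0$. By Lemma 6(a), $x_0$ is the leftmost upper neighbor of $v_0$. In particular, the spine goes up.

If $x_{i-1}$ is the leftmost upper neighbor of $v_{i-1}$, then $v_i$ is the right side vertex of $Q_i$. It is then the left side vertex of $Q_i'$, so $x_i$ is its rightmost upper neighbor. The mirrored implication holds as well. Since $\ell$ is odd, $x_\ell$ is the rightmost upper neighbor of $v_\ell$.

The vertex $v_\ell$ is saturated by $Q_\ell$ and $Q_\ell'$. So it is the bottom of $v_\ell x_\ell ba$, and $a$ is the left side vertex of this diamond. Hence $b$ is the rightmost upper neighbor of $a$. By Lemma 6(c), $v_\ell$ is the only lower neighbor of $a$. So $a$ is the bottom of $abtt'$, and $t'$ is left of $b$. ∎

**Lemma 13.** *If $H$ has a leveled-planar drawing in which no rod of a corner fork is stretched, then $F$ has a vertex cover of size at most $\kappa$.*

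*Proof.* We determine the shape of the spiral and then follow the paths through it.

**The axes form a spiral.** Consider the edge $bt$ of $\Lambda_j$, where $j\ge1$. By Lemma 8, its ends occur at least three times as side vertices in the corner fork. They occur once more in $abtt'$. By Lemma 6(b), these diamonds saturate both ends. So Lemmas 7(b) and 12 apply to $\Lambda_{j-1}$, and $S_0,\dots,S_{M+2}$ are monotone. Let $S$ be their union.

For $j\in[M+2]$, the last diamond of $\Lambda_j$ and the stem of $\Lambda_{j-1}$ share the pole $t_j$ and the side vertex $t'$. Hence $S$ reverses its direction at $t_j$. Also, $b$ and the vertex $v_0$ of $\Lambda_{j-1}$ lie on opposite sides of $t'$. Together with Lemma 12, this shows for $j\in[M+1]$ that $S_{j-1}$ and $S_{j+1}$ leave $S_j$ on the same side.

After reflecting and translating the drawing, $t_j$ lies on level $(-1)^j\tau_j$ for all $j\le M+3$, and $S_1$ is left of $S_0$. By Lemma 12, $t'$ is then left of $b$ in $\Lambda_0$.

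Non-crossing monotone paths keep their left-to-right order, and $\tau_j<\tau_{j+2}$. So $S_{j-1}$ runs between $S_j$ and $S_{j+1}$. Let $s_j$ be the vertex of $S_j$ on level 0. These vertices appear in the order
$$\dots,\ s_5,\ s_3,\ s_1,\ s_0=t_0,\ s_2,\ s_4,\ \dots$$

For $j\in[M+1]$, let the *gap* $I_j$ be the open segment of level 0 between $s_{j-1}$ and $s_{j+1}$. Let $A_j$ be the part of $S$ from $s_{j-1}$ via $t_j$ to $s_j$. For $j\in[M]$, let the *bend* $R_j$ be the region bounded by $A_j$, $A_{j+2}$, $I_j$ and $I_{j+1}$. It lies above level 0 for even $j$ and below level 0 for odd $j$.

Consider a path that starts in $t_0$ and otherwise avoids $S$. Until it first visits $I_{j+1}$, it stays in the regions enclosed by level 0 and $A_1$ or $A_2$, the segment between $s_1$ and $s_0$, and $I_1,R_1,\dots,I_j,R_j$. It reaches $I_{j+1}$ by a subpath through $R_j$ that starts in $I_j$, or possibly in $t_0$ if $j=1$. This subpath must pass beyond the level of $t_j$, so its length is at least $2\tau_j$.

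**The paths are almost taut.** Fix $i$. Follow $P_i$ to the terminal bush and then follow the monotone spine given by Lemma 9. This spine starts at position at most $\beta_i+3$ and has length $4L$. Everything that can be reached before $I_{M+1}$ lies strictly between levels $-2L$ and $2L$. So our path visits $I_{M+1}$.

Let $p_j$ be the position of its first visit to $I_j$ for $j\ge2$, and put $p_1=0$. Since $p_{j+1}\ge p_j+2\tau_j$, the *delay* $p_j-\pi_j$ is nonnegative and nondecreasing in $j$. A highest vertex of the subpath that crosses $R_M$ has position at least $p_M+\tau_M$. The path turns there, so this vertex does not come after the start of the spine. Thus
$$p_M\le\beta_i+3-\tau_M. \tag{1}$$
In particular, the first visits to $I_2,\dots,I_M$ lie on $P_i$.

**Every edge causes a protrusion.** Let $i\ge1$ and $e_i=\{k,k'\}$ with $k<k'$. If the delay at $I_{4k}$ is at most $\sigma$, then position $p_{4k}$ belongs to a bush of length $\ell_k$. Otherwise, by monotonicity and (1), the delay at $I_{4k'}$ lies in $[\sigma,2\sigma+3]$. Then position $p_{4k'}$ belongs to a bush of length $\ell_{k'}$. From now on, let $k$ denote the endpoint of $e_i$ found in this way.

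By Lemma 9, this bush contains a monotone spine of length $\ell_k$ that starts within three edges of a vertex in $I_{4k}$. If the spine went down, it would end in $R_{4k-1}$ on a level at most $3-\ell_k<-\tau_{4k+1}$, which is impossible. So it goes up and ends in a vertex $z\in R_{4k}$ on level at least $\ell_k-3$.

Let $X$ be the path from $t_0$ along $P_i$ and this spine to $z$. It starts with the edge $t_0b$ of $\Lambda_0$ and avoids $I_M$.

**The path $P_0$ goes around the protrusion.** Let $P^*$ be the part of $P_0$ up to its first visit to $I_M$. We claim that $P^*$ reaches level $\ell_k-3$ inside $R_{4k}$.

Suppose that it does not. Join $z$ to $t_{4k+2}$ by an upward $y$-monotone curve $\gamma$ in $R_{4k}$. This curve misses $P^*$ and meets $X$ only in $z$. Let $Z$ be the simple closed curve that follows $S$ from $t_0$ to $t_{4k+2}$ and returns along $\gamma$ and $X$. It avoids $I_M$ and meets $P^*$ only in $t_0$. We compare two of its turns.

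- At $t_{4k+2}$, the curve $Z$ arrives from the lower left and turns clockwise into $\gamma$. The axis $S_{4k+2}$ leaves outside the narrow angle of this turn. So the rest of $S$, including $s_{M+1}$, lies on the left-hand side of $Z$. The gap $I_M$ ends in $s_{M+1}$, so it lies on that side too.
- At $t_0$, the curve $Z$ arrives from $b$ on the lower right and turns counterclockwise towards $t'$ on the lower left. The path $P^*$ leaves outside the narrow angle of this turn, since it would otherwise be trapped in the diamond $abtt'$. So $P^*-t_0$ lies on the right-hand side of $Z$.

Since $P^*$ ends in $I_M$, this is a contradiction.

**Counting.** Let $U$ be the set of all $k\in[n]$ such that $P^*$ reaches level $\ell_k-3=\tau_{4k}+w-3$ in $R_{4k}$. We have shown that $U$ is a vertex cover.

The path $P^*$ has at least $2\tau_j$ edges in $R_j$ for every $j<M$. It has at least $2\tau_{4k}+2(w-3)$ edges in $R_{4k}$ for every $k\in U$. By (1),
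$$2(w-3)\,|U|\le(2\kappa+1)w+3.$$
If $|U|\ge\kappa+1$, this gives $w\le6\kappa+9$, which is false. ∎

### 5.3 From a Vertex Cover to a Drawing

Put $h=10L+3$, and write $rr'$ for the handle, with $r=t_{M+4}$.

**Lemma 14.** *If $F$ has a vertex cover $U$ with $|U|\le\kappa$, then $H$ has a leveled-planar drawing on levels $0,\dots,h$ in which $r$ is alone on level 0 and $r'$ is leftmost on level 1.*

*Proof.* We use the coordinates, gaps and bends of the previous proof, and reflect the drawing at the end.

**The spiral.** Draw $S_0,\dots,S_{M+3}$ as a spiral with $t_j$ on level $(-1)^j\tau_j$. Draw each leg in a thin neighborhood of its axis, using Lemma 10(a) from its root and reflecting as needed. By Lemma 12, consecutive legs fit together along their common edge, and each corner fork has its base on the outer side of the turn.

Consider a corner fork at a top turn on level $\tau$, with $b$ on the left. Draw its central diamond to the left of $bt$, with bottom $b$ and right side vertex $t$. By Lemma 10(c), the arm rooted at $b$ can be added on the left and, mirrored, the arm rooted at $t$ on the right. The fork then uses only levels $\tau-2,\dots,\tau+2$. Bottom turns are symmetric.

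**The paths.** For $i\ge1$, put $c_i$ on level $-1-i$, directly to the right of $\Lambda_0$. Put $f_i$ on level $-i$, directly to the right of $c_{i-1}$. We draw $W_i$ as two *strands*: one from $f_i$, which carries the bushes, and a return strand from $f_{i+1}$.

All $2m+2$ strands start downward. From left to right, they are the return strand of $W_m$, the other strand of $W_m$, the return strand of $W_{m-1}$, and so on. They run in parallel through $R_1,\dots,R_M$ and are monotone between their turns. The $s$-th strand from the inside turns in $R_j$ at the following distance from level 0:
$$\begin{cases}\tau_j+w+3\varepsilon+s&\text{if } j=4k \text{ with } k\in U,\\ \tau_j+2+s&\text{otherwise.}\end{cases}$$
These values lie strictly between $\tau_j+2$ and $\tau_{j+2}-2$, so the strands avoid the legs and corner forks. After $R_M$, they descend through $I_{M+1}$ to level $-4L$. There the two strands of each $W_i$ meet.

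So far, every delay of $P_i$ is at most
$$2+2\kappa w+8M\varepsilon<(2\kappa+1)w\le\sigma/4.$$
The same bound holds for the amount by which the position of its turn in $R_M$ exceeds $\pi_M+\tau_M$.

If $i\ge1$ and the smaller endpoint of $e_i$ is not in $U$, we lengthen the first descent of $W_i$ on $P_i$ by $3\sigma/2$, using a zigzag. Each strand now has length at most $\pi_{M+1}+4L+2\sigma$. The ends $f_i$ and $f_{i+1}$ lie on consecutive levels, so the two strands of $W_i$ have odd total length. Hence a zigzag on the return strand gives $W_i$ its prescribed length.

**The bushes.** We draw the bushes by Lemma 10(b), close to their strands. It suffices to check that each stays strictly within the levels spanned by the monotone part of the strand that carries it.

By the bounds above, each terminal bush lies on the final descent, at most $2\sigma+3$ levels below the turn. We draw it downward, and it stays above level $-4L$.

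The bushes of length $\ell_k$ lie on the ascent through $I_{4k}$. We draw an arm or fork of such a bush downward if the upper end of its base is on level at least $2\varepsilon$, and upward otherwise. The downward ones stay on or above level $2\varepsilon-\ell_k-3=-\tau_{4k-1}-2$, so they always fit. The upward ones stay below level $\tau_{4k}+w+3\varepsilon$, so they fit if $k\in U$.

It remains to consider an endpoint $k\notin U$ of $e_i$.

- If $k$ is the smaller endpoint, the delay is at least $3\sigma/2$. The bases lie on levels at most $3-\sigma/2$. So the gadgets end on levels at most $\ell_k+6-\sigma/2<\tau_{4k}$.
- If $k$ is the larger endpoint, then the smaller one is in $U$, and the delay is at most $\sigma/4$. The bases lie on levels at least $3\sigma/4-2\ge2\varepsilon$. So all gadgets are drawn downward.

The drawing uses levels $-5L-3,\dots,5L$. Its two highest levels contain only $r$ and its two neighbors. Reflecting and translating it proves the lemma. ∎

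### 5.4 Bounding the Height

*Proof of Theorem 2.* Let $G$ arise from $H$ by attaching a *frame* to the handle $rr'$. The frame consists of a 4-cycle $rr'd'd$, a triangle $C=rdd''$, and a cycle $C'$ of length $2h+3$ through the edge $r'd'$. All its vertices other than $r$ and $r'$ are new. The frame is an outerpath, and $G$ is biconnected and outerplanar.

**Degree.** Inner spine vertices have degree 5. So do the vertices $v_0,\bar v_0$ of forks, the vertices $u_1,u_2$ of bushes, and the ends of the bases of corner forks. All other vertices have degree at most 4.

**Pathwidth.** We first show that an arm or fork with base $pq$ has a path decomposition with bags of size at most 4, with $p$ in the first bag and $q$ in the last.

For an arm, sweep from the base and add $q$ to every bag. For a fork, let $p=r$ and $q=\bar r$ be its two roots. Sweep the first arm towards the edge $pv_0$, adding $p$ to every bag. Continue with the bag $\{p,v_0,\bar v_0,q\}$. Then sweep the second arm from $q\bar v_0$, adding $q$ to every bag.

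Now sweep the core from the handle to $c_{m+1}f_{m+1}$. Suppose that a step advances along a base $pq$ while the other current vertex is $o$. We replace its bag by the decomposition above, with $o$ added to every bag. Finally, we prepend a width-2 decomposition of the frame, with both ends of the handle added to every bag. All bags have size at most 5.

**Vertex cover ⇒ layout.** Take the drawing of Lemma 14. Put $d'$ to the left of $r$ on level 0. Put $d,d''$ in this order on level $-1$, joined by an arch. Draw $C'$ to the left of $H$, using monotone paths from $d'$ and $r'$ to level $h+1$ and an arch on that level. This drawing yields a 1-queue layout of $G$.

**Layout ⇒ vertex cover.** The odd cycles $C$ and $C'$ are disjoint. After reversing the layout if necessary, $C<C'$. The graph $H-\{r,r'\}$ is connected, avoids both cycles, and has a neighbor on each. So it lies in $C^+\cap C'^-$, and all its vertices lie between $\min C$ and $\max C'$.

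These two vertices are joined in the frame by a path of length at most $h+3$. By Observation 4, an increasing path in $H-\{r,r'\}$ has at most $2h+7<50L$ vertices. So no rod of a corner fork is stretched in the drawing of $H$ given by Lemma 5(a). Lemma 13 yields the vertex cover. ∎

*Proof of Corollary 3.* Join two vertices by three internally disjoint paths of length $h+2$. Identify the second edge of each path with the handle of its own copy of $H$, with $r$ first. The resulting graph is bipartite and has treewidth 2, maximum degree 5 and bounded pathwidth.

Given a vertex cover of size at most $\kappa$, draw the three paths monotonically from level $-1$ to level $h+1$. Draw each copy of $H$ directly to the right of its path by Lemma 14.

Conversely, in a leveled-planar drawing, one of the paths lies inside the cycle formed by the other two, and so does its copy of $H$. This cycle spans at most $h+3<50L$ levels, so Lemma 13 applies to that copy.

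Finally, a graph is leveled-planar if and only if it has layered pathwidth 1, and if and only if it is bipartite and has a 3-track layout [3]. ∎

## 6 Concluding Remarks

Neither cut vertices nor large degrees are needed to make queue number 1 hard on outerplanar graphs, and pathwidth 3 suffices when both are allowed. We could not determine whether the bound 3 is optimal. Our rods have pathwidth 2, so gluing many of them at one vertex cannot give a smaller bound.

**Open Problem 1.** Is queue number 1 decidable in polynomial time for outerplanar graphs of pathwidth 2?

A positive answer would cover outerpaths, for which the question remains open [4, Open Problem 2]. We also do not know whether the constants in Theorem 2 are optimal.

**Open Problem 2.** Does the problem remain hard for biconnected outerplanar graphs of pathwidth 3, or of maximum degree 3 or 4?

## References

[1] C. Auer, C. Bachmaier, F. J. Brandenburg, W. Brunner, A. Gleißner. Data structures and their planar graph layouts. *J. Graph Algorithms Appl.* 22(2):207–237, 2018.

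[2] C. Auer, A. Gleißner. Characterizations of deque and queue graphs. In *Proc. WG 2011*.

[3] M. J. Bannister, W. E. Devanny, V. Dujmović, D. Eppstein, D. R. Wood. Track layouts, layered path decompositions, and leveled planarity. *Algorithmica* 81, 2019. arXiv:1506.09145.

[4] M. A. Bekos, T. Depian, S. Felsner, M. Kaufmann, P. Kindermann, F. Montecchiani, M. E. Pavlidi, A. Weinberger, A. Wolff, J. Zink. On the recognition of outerplanar graphs with queue number 1. arXiv:2607.24297, 2026.

[5] T. Depian, R. Ganian, J. Greilhuber, M. Gründel, S. Wietheger. A uniform algorithm for Strict NP on bounded-treedepth graphs. arXiv:2610.06561, 2026.

[6] S. Felsner, G. Liotta, S. Wismath. Straight-line drawings on restricted integer grids in two and three dimensions. *J. Graph Algorithms Appl.* 7(4), 2003.

[7] L. S. Heath, F. T. Leighton, A. L. Rosenberg. Comparing queues and stacks as mechanisms for laying out graphs. *SIAM J. Discrete Math.* 5(3), 1992.

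[8] L. S. Heath, A. L. Rosenberg. Laying out graphs using queues. *SIAM J. Comput.* 21(5):927–958, 1992.

[9] M. R. Garey, D. S. Johnson. *Computers and Intractability*. Freeman, 1979.
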